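# Sharp Dependence on the Contrast for Trilinear Immersed Finite Elements in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the error of the trilinear partially penalized immersed finite element method for three-dimensional elliptic interface problems depends on the contrast $\rho$ of the coefficients. The energy error is $O(\min\{\rho^{1/2}h,h^{1/2}\})$, and the $L^2$ error of the symmetric scheme is $O(\min\{\rho h^2,h\})$. Both bounds are attained for every $\rho\ge1$, so an optimal-order estimate independent of the contrast is false. The immersed space itself locks: its worst-case best approximation error has the exact order $\min\{\rho^{1/4}h,h^{1/2}\}$. We then construct a conforming space with the same nodal unknowns whose errors are $O(h)$ and $O(h^2)$ uniformly in $\rho$.

## 1. Introduction

Materials whose conductivities differ by orders of magnitude meet in many applications. An error estimate for such an interface problem is informative only if its dependence on the contrast $\rho=\beta^+/\beta^-\ge1$ is known.

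Numerical methods either fit the mesh to the interface or adapt the discretization to an unfitted mesh. The immersed finite element (IFE) method, which goes back to Li [12], is of the second kind. It builds the jump conditions into the shape functions and keeps the standard unknowns. The partially penalized (PPIFE) scheme of Lin, Lin and Zhang [13] compensates for the discontinuity of these functions across cut faces.

In three dimensions, Guo and Lin [6] constructed the trilinear IFE space and Guo and Zhang [7] analyzed the PPIFE scheme on it. The bounds in [7] carry the factor $\rho^2$ in the energy norm and $\rho^4$ in $L^2$. The authors saw no comparable effect in computations and left the optimal dependence open. Later analyses of nodal IFE methods in three dimensions [11, 16] establish the optimal order in $h$ uniformly in the position of the interface. We know of no sharp result on the contrast for these spaces.

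Contrast-independent estimates are known for other discretizations. Guzmán, Sánchez and Sarkis [8] proved them for a two-dimensional immersed method with additional unknowns and penalties on gradient jumps. Related results concern unfitted Nitsche methods [2, 14], nonconforming composite elements [15], and a two-dimensional multiscale method based on subgrid problems [3].

This paper makes three contributions, summarized below for $\beta^-=1$ and $\|f\|_{L^2}=1$.

| | energy error | $L^2$ error |
|---|---|---|
| PPIFE, bounds of [7] | $\rho^2h$ | $\rho^4h^2$ |
| PPIFE, sharp order | $\min\{\rho^{1/2}h,h^{1/2}\}$ | $\min\{\rho h^2,h\}$ |
| best approximation in the IFE space, sharp order | $\min\{\rho^{1/4}h,h^{1/2}\}$ | |
| modified space, same unknowns | $h$ | $h^2$ |

First, we prove the second row for the scheme of [7], with its space and penalty unchanged. The main step is to replace the nodal interpolant by an approximant whose kink is averaged along the interface over a length that depends on $\rho$. Second, we prove the third row, which shows that no other bilinear form on this space can remove the contrast. Third, we remove it by changing the space.

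Sections 2 and 3 describe the problem and the method. Section 4 contains the local inequalities, Section 5 the upper bounds, and Section 6 the examples that attain them. Section 7 treats the modified space, and Section 8 concludes.

## 2. Interface Model and Preliminary Results

Let a closed connected $C^2$ surface $\Gamma$ inside a cuboid $\Omega\subset\mathbb R^3$ divide it into $\Omega^+$ and $\Omega^-$. Either may be the inner one. Let $\beta=\beta^\pm$ on $\Omega^\pm$, with constants $\beta^+\ge\beta^->0$. For $f\in L^2(\Omega)$, let $u\in H_0^1(\Omega)$ solve
$$a(u,v):=\int_\Omega\beta\nabla u\cdot\nabla v=(f,v)\qquad\forall v\in H_0^1(\Omega).$$
We normalize $\beta^-=1$, $\beta^+=\rho$, and put $\alpha=1-1/\rho$. For general $\beta^-$, the energy bounds acquire a factor $(\beta^-)^{-1/2}$ and the $L^2$ bounds a factor $(\beta^-)^{-1}$.

Let $d$ be the signed distance to $\Gamma$, positive in $\Omega^+$. It is $C^2$ near $\Gamma$, and we set $n=\nabla d$. We write $\|\cdot\|_D$ for the $L^2(D)$ norm and omit $D=\Omega$.

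The mesh is Cartesian with edge lengths in $[\vartheta h,h]$, and $h\le h_0(\Omega,\Gamma,\vartheta)$. Constants in $\lesssim$ never depend on $h$, $\rho$, $f$, or the position of $\Gamma$ in the mesh. We work under the resolution hypotheses and conventions of [6, 7]:

**(H)** No node lies on $\Gamma$. An edge, face or element meets $\Gamma$ only if it has vertices on both sides. An edge meets $\Gamma$ at most once, and a face has at most two cut edges.

Let $\mathcal T^i$ and $\mathcal F^i$ be the sets of cut elements and cut faces, and $\mathcal N^i$ the set of vertices of cut elements. Nodes in $\Omega^\pm$ are called plus and minus nodes. We write $T^\pm=T\cap\Omega^\pm$, $\omega_T$ for the union of the elements touching $T$, and $I_h$ for standard trilinear interpolation.

On $T\in\mathcal T^i$, the construction of [6] selects points $D_1,D_2,D_3\in\Gamma$ on three different cut edges, subject to a maximum angle condition. If $T$ has three or more parallel cut edges, the points lie on three of those. Let $X_T$ be their centroid and $\bar n$ the unit normal of their plane, directed towards $\Omega^+$. Put $L(X)=(X-X_T)\cdot\bar n$. By [7, Lemma 2.2], $|\bar n-n(D_1)|\lesssim h$. Hence on the ball $B_T$ of radius $20h$ about $D_1$,
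$$|\bar n-n|\lesssim h,\qquad |L-d|\lesssim h^2.\tag{2.1}$$

As in [7, Section 5], we use the regularity estimate (see [3, 9, 10])
$$\sum_{s=\pm}\beta^s\big(|u|_{H^1(\Omega^s)}+|u|_{H^2(\Omega^s)}\big)\lesssim\|f\|.\tag{2.2}$$
Let $\bar u=0$ if $\Omega^+$ is the outer domain, and let $\bar u$ be the mean of $u$ on $\Omega^+$ otherwise. Extend $\rho(u-\bar u)$ from $\Omega^+$ to $U\in H^2(\mathbb R^3)$. Then extend $u-\bar u-U/\rho$ from $\Omega^-$ to $Y\in H^2(\mathbb R^3)$. By (2.2), Poincaré's inequality and the jump conditions,
$$u=\bar u+U/\rho+Y1_{\Omega^-},\qquad \|U\|_{H^2}+\|Y\|_{H^2}\lesssim\|f\|,\tag{2.3}$$
$$Y=0,\qquad \partial_nY=\alpha\,\partial_nU=\alpha\,\partial_n(U/\rho+Y)\quad\text{on }\Gamma.\tag{2.4}$$
On each side, $\beta\nabla u$ is the restriction of an $H^1(\mathbb R^3)$ field. The standard strip and trace inequalities therefore give
$$\sum_{T\in\mathcal T^i}\big(\|\beta\nabla u\|_T^2+h\|\beta\nabla u\|_{\partial T}^2\big)\lesssim h\|f\|^2 .\tag{2.5}$$

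Let $\gamma_T$ be the mean of $\partial_nY$ over $\Gamma\cap B_T$, and let $N_T=\|U\|_{H^2(B_T)}+\|Y\|_{H^2(B_T)}$. The trace inequality and the finite overlap of the balls give
$$|\gamma_T|\lesssim h^{-3/2}N_T,\qquad \sum_{T\in\mathcal T^i}\big(N_T^2+h^2\gamma_T^2\big)\lesssim\|f\|^2.\tag{2.6}$$

**Lemma 2.1.** *The function $R=Y-\gamma_Td$ satisfies*
$$h^{-1/2}\|R\|_{L^\infty(B_T)}+h^{-1}\|\nabla R\|_{B_T}+|R|_{H^2(B_T)}\lesssim N_T.$$

*Proof.* The bound on $|R|_{H^2}$ follows from (2.6). On $\Gamma$ we have $\nabla R=(\partial_nY-\gamma_T)n$. The scalar factor has mean zero on $\Gamma\cap B_T$, and $n$ varies there by $O(h)$. So the mean of $\nabla R$ over $\Gamma\cap B_T$ is $O(h\cdot h^{-3/2}N_T)$. Poincaré's inequality with this mean gives $\|\nabla R\|_{B_T}\lesssim hN_T$. Since $R(D_1)=0$, the scaled embedding $H^2\subset L^\infty$ gives the remaining bound. ∎

## 3. The Trilinear IFE Space and the PPIFE Method

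On $T\in\mathcal T^i$, an IFE function has the form
$$v=p\ \text{ on }T^+,\qquad v=p+cL\ \text{ on }T^-,\qquad p\in\mathbb Q_1,\quad c=(\rho-1)\nabla p(X_T)\cdot\bar n .$$
We write $v=(p,c)$, and $c=c_T(v)$ when needed. For every $\rho$, such a function is uniquely determined by its eight vertex values [6]. The space $S_h$ consists of the functions that have this form on cut elements, are trilinear on the other elements, are continuous at the nodes, and vanish on $\partial\Omega$.

Gradients are taken piecewise. Put $\|v\|_a=\|\sqrt\beta\nabla v\|$ and $E_D(v)=\|\sqrt\beta\nabla v\|_D$. On a face with normal $\nu$, let $[\cdot]$ and $\{\cdot\}$ denote the jump and the average. The PPIFE solution $u_h\in S_h$ of [7] satisfies $a_h(u_h,v)=(f,v)$ for all $v\in S_h$, where
$$a_h(w,v)=a(w,v)+\sum_{F\in\mathcal F^i}\int_F\Big(-\{\beta\partial_\nu w\}[v]+\epsilon\{\beta\partial_\nu v\}[w]+\frac\sigma h[w][v]\Big).$$
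Here $\epsilon\in\{-1,0,1\}$ and $\sigma=\tilde\sigma\rho^2$. The number $\tilde\sigma\ge1$ is fixed and sufficiently large, independently of $h$ and $\rho$. Only the constants in the estimates for $u-u_h$ may depend on it. The energy norm of [7] is
$$|||v|||^2=\|v\|_a^2+\sigma\mathcal J(v)^2+\sigma^{-1}\mathcal D(v)^2,$$
$$\mathcal J(v)^2=h^{-1}\sum_{F\in\mathcal F^i}\|[v]\|_F^2,\qquad \mathcal D(v)^2=h\sum_{F\in\mathcal F^i}\|\{\beta\partial_\nu v\}\|_F^2 .$$
Clearly $|a_h(w,v)|\lesssim|||w|||\,|||v|||$. By (H), functions in $S_h$ are continuous across uncut faces. Integration by parts then gives
$$a_h(u,v)=(f,v)+b(v),\qquad b(v)=\sum_{T\in\mathcal T^i}\int_{\Gamma\cap T}\beta\partial_nu\;c_T(v)L,\qquad v\in S_h.\tag{3.1}$$

## 4. Trace and Stability Inequalities

Throughout this section, $T\in\mathcal T^i$ and $v=(p,c)$ on $T$. The last inequality in the first lemma is the trace inequality of [7].

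**Lemma 4.1.** *We have*
$$\|\nabla p\|_T\lesssim E_T(v),\qquad h^{3/2}|c|\lesssim\rho^{1/2}E_T(v),\qquad h\|\beta\nabla v\|_{\partial T}^2\lesssim\rho^2E_T(v)^2.$$
*If $T^-$ contains a ball of radius $\gtrsim h$, then $h^{3/2}|c|\lesssim E_T(v)$.*

*Proof.* Moving from the center of $T$ along $n$ or $-n$ shows that one of $T^\pm$ contains a ball of radius $\vartheta h/4$. For polynomials of fixed degree, the norms on such a ball and on $T$ are equivalent.

If the ball is in $T^+$, then $\|\nabla p\|_T\lesssim\rho^{-1/2}E_T(v)$, and the definition of $c$ bounds $c$. If it is in $T^-$, then $\|\nabla(p+cL)\|_T\lesssim E_T(v)$. The identity $c=\alpha\nabla(p+cL)(X_T)\cdot\bar n$ then bounds $c$, and hence $\nabla p$. The bound on $\partial T$ follows from the polynomial trace inequality. ∎

Young's inequality gives, for $v\in S_h$ and for $v\in u+S_h$,
$$a_h(v,v)\ge\|v\|_a^2+\tfrac12\sigma\mathcal J(v)^2-2\sigma^{-1}\mathcal D(v)^2.\tag{4.1}$$
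By Lemma 4.1, it follows that $a_h(v,v)\ge\frac14|||v|||^2$ on $S_h$ for large $\tilde\sigma$. By (2.1), (2.2) and Lemma 4.1, we also have
$$|b(v)|\lesssim h^2\|f\|\Big(\sum_Th^2c_T(v)^2\Big)^{1/2}\lesssim\rho^{1/2}h^{3/2}\|f\|\,\|v\|_a .\tag{4.2}$$

Let $\Lambda\in\mathbb Q_1$ equal $L$ at the minus vertices of $T$ and $0$ at the plus vertices. Put
$$\mu=\nabla\Lambda(X_T)\cdot\bar n,\qquad \delta=\max_T(-L)\ge0.$$
Then we have the rank-one relation (compare [6, 16])
$$I_hv=p+c\Lambda,\qquad \big(1+(\rho-1)\mu\big)c=(\rho-1)\nabla I_hv(X_T)\cdot\bar n .\tag{4.3}$$
By (2.1), $-\delta\le L\le Ch^2$ on $T^-$. Hence
$$\|\Lambda\|_{L^\infty(T)}+\|L\|_{L^\infty(T^-)}\lesssim\delta+h^2,\qquad |T^-|\lesssim h^2(\delta+h^2).\tag{4.4}$$

Choose coordinates such that $T=\prod_i[0,h_i]$, all $\bar n_i\ge0$, and $\bar n_3\ge1/\sqrt3$. Then $L(X)=\bar n\cdot X-\delta$. Call $T$ *deep* if $\delta\ge\vartheta h/4$, and *shallow* otherwise. If $T$ is deep, then $T^-$ contains a ball of radius $\gtrsim h$. If $T$ is shallow, then (2.1) shows that all its minus vertices lie in the bottom face $x_3=0$.

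**Lemma 4.2.** *We have $\mu\ge0$. There is a constant $C_1$ such that $\mu\gtrsim\delta/h$ whenever $\delta\ge C_1h^2$.*

*Proof.* If $\mu<0$, then for $\rho=1-1/\mu$ the pair $(-\Lambda,1)$ is a nonzero IFE function with zero vertex values. This contradicts unisolvence.

Let $\Lambda_0=I_h\min\{L,0\}$ and $\mu_0=\sum_i\bar n_i\partial_i\Lambda_0(X_T)$. By (2.1), $\Lambda-\Lambda_0=O(h^2)$, so $\mu=\mu_0+O(h)$. It suffices to prove $\mu_0\gtrsim\delta/h$ and then take $C_1$ large. We have
$$\partial_i\Lambda_0(X_T)=h_i^{-1}\sum_Aw_A\min\{\bar n_ih_i,(-L(A))_+\}\ge0.\tag{4.5}$$
Here $A$ runs over the vertices of the face $x_i=0$, and $w_A$ is the bilinear weight of $A$ at the projection of $X_T$ onto that face.

Suppose $T$ is deep. Since $\bar n\cdot X_T=\delta$, some $i$ has $\bar n_i(X_T)_i\ge\delta/3$. Then $\bar n_ih_i\ge\delta/3$, so each minimum in (4.5) is at least $(-L(A))_+/3$. Moreover $\sum_Aw_A(-L(A))=\bar n_i(X_T)_i\ge\delta/3$. Thus $\mu_0\ge\delta^2/(27h^2)\gtrsim\delta/h$.

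Suppose $T$ is shallow. For large $C_1$, the origin $O$ is a minus vertex. We claim that each of the two vertical faces through $O$ contains some $D_j$.

- If $T$ has three minus vertices, the $D_j$ lie on the three vertical cut edges, one of which starts at $O$.
- Otherwise $T$ has one, two adjacent, or four minus vertices, by (H). Then at most one cut edge carries no $D_j$, while each of the two faces has two cut edges.

The weight $w_O$ for $i=3$ is a product of two nonnegative affine factors evaluated at the centroid. By the claim, each factor is at least $1/3$. Since $\bar n_3h_3\ge\delta$, (4.5) gives $\mu_0\ge\delta/(9\sqrt3h)$. ∎

**Lemma 4.3.** *If $\delta\ge C_1h^2$ and $|v|\le\eta$ at the vertices of $T$, then*
$$\|v\|_{L^\infty(T)}\lesssim\eta,\qquad |c|\lesssim\rho\eta/h,\qquad E_T(v)^2\lesssim\rho h\eta^2 .$$

*Proof.* By (4.3) and Lemma 4.2, $|c|\lesssim(\eta/h)\min\{\rho,h/\delta\}$. By (4.4), both $p=I_hv-c\Lambda$ and $cL|_{T^-}$ are $O(\eta)$. Finally,
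$$E_T(v)^2\lesssim\rho h\eta^2+c^2|T^-|,\qquad c^2|T^-|\lesssim(\eta/h)^2\,\rho\,(h/\delta)\,h^2\delta=\rho h\eta^2.\qquad∎$$

The next lemma replaces (4.2) when the contrast is very large.

**Lemma 4.4.** *For $v\in S_h$,*
$$\|\nabla I_hv\|_T+h^{-1}\|v-I_hv\|_T\lesssim E_{\omega_T}(v).$$

*Proof.* On $T^-$ we have $c\bar n=\nabla v-\nabla p$, so $|c|\,|T^-|^{1/2}\lesssim E_T(v)$ by Lemma 4.1. Also $I_hv=p+c\Lambda$ and $v-I_hv=cL1_{T^-}-c\Lambda$. It therefore suffices to show that
$$|cL(A)|\lesssim h^{-1/2}E_{\omega_T}(v)\quad\text{for each minus vertex }A.\tag{4.6}$$
For deep $T$ this follows from Lemma 4.1. Let $T$ be shallow, and note that $\partial_3d\ge1/2$ on $\omega_T$.

Suppose the bottom face has a plus vertex $A'$. The element $T'$ below $T$ is then cut. Its vertex below $A$ has $d\le-\vartheta h/2$, so $T'^-$ contains a ball of radius $\gtrsim h$. Lemma 4.1 and (4.3) on $T'$ give $|v(A)-v(A')|\lesssim h^{-1/2}E_{T'}(v)$. Now (4.6) follows from
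$$cL(A)=v(A)-v(A')+p(A')-p(A).$$

Otherwise the whole bottom face lies in $\Omega^-$, by (H). Let $s$ be the largest value of $|d|$ at its vertices, attained at $A_0$. Each $D_j$ lies within distance $2s$ of the vertex below it. So $|L|\le2s$ at three bottom vertices and, $L$ being affine, $|L|\le6s$ at the fourth. For $X$ in the quarter of the face adjacent to $A_0$,
$$2d(X)\le d(A_0)+d(2X-A_0)+C|X-A_0|^2\le-s+C|X-A_0|^2 .$$
Thus $d\le-s/4$ on a part of the face of area $\gtrsim\min\{s,h^2\}$. Since $s\lesssim h$, we obtain $|T^-|\gtrsim s\min\{s,h^2\}\gtrsim hs^2$. Hence $|c|s\lesssim h^{-1/2}E_T(v)$, which gives (4.6). ∎

## 5. Error Estimates of IFE Solutions

In the proofs of this section we take $\|f\|=1$. We first construct an approximant whose kink varies on a prescribed length scale $\ell$.

**Lemma 5.1.** *For $h\le\ell\le1$ there is $u_\ell\in S_h$ such that*
$$\|u-u_\ell\|_a^2+\rho^{-2}\mathcal D(u-u_\ell)^2\lesssim\big(h\ell+\ell^2/\rho+\rho h^3/\ell\big)\|f\|^2,\tag{5.1}$$
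$$\mathcal J(u_\ell)^2\lesssim\frac{h^3}{\ell}\|f\|^2,\qquad \sum_Th^2c_T(u_\ell)^2\lesssim\Big(1+\frac{\rho^2h^2}{\ell}\Big)\|f\|^2.\tag{5.2}$$

*Proof.* **Step 1: smoothing.** Let $U_\ell$ be a standard mollification of $U$ with radius $\ell$. Then $\|U_\ell\|_{H^2}\lesssim1$ and $\|U-U_\ell\|_{H^1}\lesssim\ell$. The multiplicative trace inequality gives $\|\nabla(U-U_\ell)\|_\Gamma^2\lesssim\ell$.

Put $M_T=\|U_\ell\|_{W^{2,\infty}(B_T)}$. Then $M_T\lesssim\ell^{-3/2}\|U\|_{H^2(B(D_1,21\ell))}$. A point lies in $O(\ell^2/h^2)$ of these larger balls, so
$$\sum_Th^2M_T^2\lesssim1/\ell.\tag{5.3}$$
Near $\Gamma$ define
$$W=\bar u+U_\ell/\rho,\qquad Q=\alpha\nabla U_\ell\cdot n,\qquad w=W+Q\min\{d,0\}.$$
On $B_T$ we have $|Q|+|\nabla Q|\lesssim M_T$. By (2.4), $Q-\partial_nY=\alpha\partial_n(U_\ell-U)$ on $\Gamma$. Averaging this over $\Gamma\cap B_T$ and using (2.6) and (5.3), we find that
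$$\xi_T:=\|Q-\gamma_T\|_{L^\infty(T)}+hM_T+h^{-1/2}N_T\quad\text{satisfies}\quad\sum_Th^2\xi_T^2\lesssim\ell.\tag{5.4}$$
Write $Y-Qd=R+(\gamma_T-Q)d$. Lemma 2.1 and the trace inequality give
$$\|Y-Qd\|_{L^\infty(T)}\lesssim h\xi_T,\qquad \|\nabla(Y-Qd)\|_T^2+h\|\nabla(Y-Qd)\|_{\partial T}^2\lesssim h^3\xi_T^2.\tag{5.5}$$

**Step 2: nodal values.** Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\Gamma$, and put $\tilde u=u+\chi(U_\ell-U)/\rho$. By (2.1), there is $C_2$ such that $d\ge-C_2h^2$ on every cut element with $\delta<C_1h^2$. Define $u_\ell\in S_h$ by the nodal values
$$u_\ell=W+Q\min\{d+C_2h^2,0\}\ \text{ on }\mathcal N^i,\qquad u_\ell=\tilde u\ \text{ at all other nodes}.$$

**Step 3: uncut elements.** We have $\|u-\tilde u\|_a^2\lesssim\ell^2/\rho$. On the uncut elements, the squared energy of $\tilde u-I_h\tilde u$ is $O(h^2)$. The nodal values of $I_h\tilde u-u_\ell$ vanish except at the minus vertices of cut elements $T$, where they are $O(h\xi_T)$ by (5.5). They affect no uncut element in $\Omega^+$, so they contribute $O(\sum h^3\xi_T^2)=O(h\ell)$.

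**Step 4: cut elements.** On $T$, let $v_0=(I_hW,c_0)$ be the IFE function with
$$c_0=\alpha\nabla I_hU_\ell(X_T)\cdot\bar n.$$
Then $|c_0|\lesssim M_T$ and $|c_0-Q|\lesssim hM_T$ on $T$. By (2.6) and (5.4), $\sum h^2c_0^2\lesssim1$. Since $Qd-c_0L=(Q-c_0)d+c_0(d-L)$, (2.1) gives
$$|w-v_0|\lesssim h^2M_T,\qquad \beta|\nabla(w-v_0)|\lesssim hM_T\quad\text{on }T.\tag{5.6}$$
We claim that $y=u_\ell-v_0$ satisfies
$$\|y\|_{L^\infty(T)}\lesssim h^2M_T,\quad E_T(y)^2\lesssim\rho h^5M_T^2+h^4c_0^2,\quad |c_T(y)|\lesssim\rho hM_T+|c_0|.\tag{5.7}$$

If $\delta\ge C_1h^2$, this follows from Lemma 4.3, because the vertex values of $y$ are $O(h^2M_T)$.

If $\delta<C_1h^2$, then $I_hu_\ell=I_hW$ on $T$. By (4.3), $c=c_T(u_\ell)$ equals $c_0/(1+(\rho-1)\mu)$, which lies between $0$ and $c_0$ because $\mu\ge0$. Now $y=(-c\Lambda,\,c-c_0)$, and (5.7) follows from (4.4).

On $T$ we have
$$u-u_\ell=(U-U_\ell)/\rho+(Y-Qd)1_{T^-}+(w-v_0)-y .$$
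Sum $E_T(\cdot)^2+\rho^{-2}h\|\beta\nabla\cdot\|_{\partial T}^2$ over $T\in\mathcal T^i$ for each of the four terms:

- The first gives $O(\ell^2/\rho)$, by the trace inequality and $h\le\ell$.
- The second gives $O(h\ell)$, by (5.4) and (5.5).
- The third gives $O(h^3/\ell)$, by (5.3) and (5.6).
- The fourth gives $O(\rho h^3/\ell+h^2)$, by (5.3), (5.7) and Lemma 4.1.

Together with Step 3, this proves (5.1). Since $w$ is continuous, $\mathcal J(u_\ell)^2=\mathcal J(u_\ell-w)^2\lesssim\sum h^5M_T^2\lesssim h^3/\ell$. The last bound in (5.2) follows from (5.3) and (5.7). ∎

**Lemma 5.2.** *If $\rho h\ge1$, there is $u_\infty\in S_h\cap H_0^1(\Omega)$, constant on the cut elements, with $|||u-u_\infty|||^2\lesssim h\|f\|^2$.*

*Proof.* Let $u_\infty$ be the continuous trilinear function equal to $\bar u$ at the plus nodes and on $\mathcal N^i$, and to $u$ at all other nodes. It belongs to $S_h$ and has no jumps.

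The squared energy error on $\Omega^+$ is $O(1/\rho)=O(h)$. The error on the cut elements and the term $\mathcal D^2$ are bounded by (2.5). On the remaining elements we compare with $I_hu$. The nodal values differ only at minus vertices $A$ of cut elements $T$. There, by Lemma 2.1,
$$|u(A)-\bar u|\le|U(A)|/\rho+|Y(A)|\lesssim\rho^{-1}+h|\gamma_T|+h^{1/2}N_T .$$
There are $O(h^{-2})$ such nodes. By (2.6), they contribute $O(h^{-1}\rho^{-2}+h)=O(h)$. ∎

**Theorem 5.3.** *For all $\rho\ge1$ and $\epsilon\in\{-1,0,1\}$,*
$$|||u-u_h|||\lesssim\min\{\rho^{1/2}h,\;h^{1/2}\}\,\|f\| .$$

*Proof.* Let $\rho h\le1$, and take $\ell=\rho h$. Lemma 5.1 gives $|||u-u_\ell|||^2\lesssim\rho h^2$. For $v=u_h-u_\ell$, coercivity, (3.1) and (4.2) yield
$$\tfrac14|||v|||^2\le a_h(u-u_\ell,v)-b(v)\lesssim\rho^{1/2}h\,|||v|||.$$

Let $\rho h\ge1$, and put $v=u_h-u_\infty$. On cut elements $\nabla u_\infty=0$, and elsewhere $v=I_hv$. Hence $a_h(u_\infty,v)=a(u_\infty,I_hv)$. Since $I_hv\in H_0^1(\Omega)$,
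$$a_h(v,v)=(f,v-I_hv)+a(u-u_\infty,I_hv).$$
The first term is $O(h\|v\|_a)$ by Lemma 4.4. In the second, the uncut elements contribute $O(h^{1/2}\|v\|_a)$ by Lemma 5.2. The cut elements contribute at most $\sum_T\|\beta\nabla u\|_T\|\nabla I_hv\|_T$, which is $O(h^{1/2}\|v\|_a)$ by (2.5) and Lemma 4.4. Thus $|||v|||\lesssim h^{1/2}$.

In both cases the triangle inequality completes the proof. ∎

**Theorem 5.4.** *For all $\rho\ge1$, the symmetric scheme $(\epsilon=-1)$ satisfies*
$$\|u-u_h\|\lesssim\min\{\rho h^2,\;h\}\,\|f\|.$$

*Proof.* The map $f\mapsto e=u-u_h$ is self-adjoint on $L^2(\Omega)$. It therefore suffices to bound $|(f,e)|$ for $\|f\|=1$. From (3.1), symmetry and $a_h(u,u)=(f,u)$, we obtain
$$(f,e)=a_h(e,e)+2b(u_h).\tag{5.8}$$

Let $\rho h\le1$ and $\ell=\rho h$. Theorem 5.3 gives $|a_h(e,e)|\lesssim\rho h^2$. By (4.2) and (5.2), $|b(u_\ell)|\lesssim h^2$. By (4.2) and the proof of Theorem 5.3, $|b(u_h-u_\ell)|\lesssim\rho h^{5/2}$.

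Let $\rho h\ge1$. Since $a_h(u_\infty,u_\infty)=a(u_\infty,u_\infty)$, expanding the two quadratic forms gives
$$(f,e)=\|u-u_\infty\|_a^2-a_h(u_h-u_\infty,u_h-u_\infty).$$
Both terms are $O(h)$. ∎

**Theorem 5.5.** *For all $\rho\ge1$,*
$$\inf_{v\in S_h}\|u-v\|_a\lesssim\min\{\rho^{1/4}h,\;h^{1/2}\}\,\|f\|.$$

*Proof.* If $\rho^{1/2}h\le1$, use (5.1) with $\ell=\rho^{1/2}h$. Otherwise $\rho h\ge1$, and Lemma 5.2 applies. ∎

**Remark 5.6.** If $U$ can be chosen in $W^{2,\infty}$, the smoothing may be omitted, and the right side of (5.3) becomes $\|U\|_{W^{2,\infty}}^2$. For $\rho h\le1$, the same proof then gives
$$|||u-u_h|||\lesssim h\|f\|+\rho h^{3/2}\|U\|_{W^{2,\infty}}.$$
For smooth solutions the contrast thus enters only through a higher-order term. This is consistent with the computations in [7].

## 6. Examples: Sharpness of the Estimates

In this section the mesh consists of cubes of side $h$, and the interface has a flat piece:

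**(F)** After a translation and possibly a reflection, $\Omega$ contains $K=(-r,r)^3$ with $r$ fixed, and $\Omega^+\cap K=\{z>0\}\cap K$. The plane $z=0$ cuts the mesh layer $-\theta h<z<(1-\theta)h$, where $\theta\in[1/3,2/3]$.

**Example 6.1.** Conditions (H) and (F) can hold together as $h\to0$. Take $\Omega=(-1,1)^3$, $h=2^{-j}$, and
$$\Gamma=\{\phi(x)+\phi(y)+\phi(z)=1\},\qquad \phi(t)=(6|t|-1)_+^4 .$$
For dyadic $t$, a nonzero value $\phi(t)$ is congruent to $1$ modulo $3$ in $\mathbb Z[1/2]$. A node on $\Gamma$ would therefore have exactly one nonzero term, and so a coordinate $\pm1/3$, which is impossible. On every element the level-set function is monotone in each variable, and (H) follows. The piece $z=1/3$, $|x|,|y|<1/6$ gives (F), whichever side is called $\Omega^+$.

**Theorem 6.2.** *Assume (H) and (F), and let $\tilde\sigma$ be sufficiently large. For every $\rho\ge1$ and every small $h$, there is a smooth $f\ne0$ such that*
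$$\inf_{v\in S_h}\|u-v\|_a\gtrsim\min\{\rho^{1/4}h,\;h^{1/2}\}\,\|f\|.\tag{6.1}$$
*There is also a smooth $f\neq0$ such that*
$$\|u-u_h\|_a\gtrsim\min\{\rho^{1/2}h,\;h^{1/2}\}\,\|f\|\tag{6.2}$$
*and, when $\epsilon=-1$,*
$$\|u-u_h\|\gtrsim\min\{\rho h^2,\;h\}\,\|f\|.\tag{6.3}$$

*Proof.* If $\rho$ is below any fixed threshold, take $u\in C_c^\infty(\Omega^-)$ equal to $x^2$ on a fixed ball. Trilinear functions are affine in $x$, so the errors are $\gtrsim h$ and $\gtrsim h^2$. We may therefore assume that $\rho$ is large.

**The solution.** Fix $\chi\in C_c^\infty((-r,r)^2)$ equal to $1$ on $S=(-r/2,r/2)^2$. Fix $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For an integer $m$ with $4\le m\le r/(10h)$, put $k=\pi/(mh)$ and
$$w=z\,\zeta(kz)\,\chi(x,y)\cos kx,\qquad u=w/\beta,\qquad f=-\Delta w .$$
Then $u$ solves the interface problem, and
$$|\nabla w|\lesssim1,\qquad \|f\|^2\lesssim k,\qquad\text{so that}\qquad h\gtrsim mh^2\|f\|^2.\tag{6.4}$$
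Moreover $b\equiv0$, since $L=0$ on $\Gamma\cap T$ for every cut element $T$ that meets the support of $w$.

**The kink must oscillate.** Let $v\in S_h$, $e_T=E_T(u-v)$ and $E=\|u-v\|_a$. Consider the elements $T$ of the cut layer that lie over $S$, and write $v=(p_T,c_T)$ on them. There $L=z$ and $\partial_zu=\beta^{-1}\cos kx$.

Since $\partial_zp_T$ does not depend on $z$, the number $c_T$ is the mean of $\partial_zv$ over $T^-$ minus its mean over $T^+$. With $q_T$ the mean of $\cos kx$ over $T$, this gives
$$c_T=\alpha q_T+O(h^{-3/2}e_T).$$
A shift by $m$ elements in the $x$ direction reverses the sign of $q_T$. Also $\sum h^2q_T^2\gtrsim1$, where the sum is over those $T$ whose shift still lies over $S$. Telescope the difference of the two values of $c$, square, and sum. We obtain
$$h\lesssim E^2+m^2\Sigma,\qquad \Sigma=h^3\sum(c_T-c_{T'})^2,\tag{6.5}$$
where $T,T'$ run over neighbors in the $x$ direction.

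**Oscillation is expensive.** On the common face of $T$ and $T'$, continuity at the four nodes forces
$$p_T-p_{T'}=\theta(c_T-c_{T'})\big((1-\theta)h-z\big).\tag{6.6}$$
On the part $z>0$ this is the jump of $v$. Hence
$$\Sigma\lesssim\mathcal J(v)^2.\tag{6.7}$$
Next let $x_0$ be the abscissa of the face. Norm equivalence on $T^+$ gives
$$\|\partial_zp_T-\rho^{-1}\cos kx_0\|_{L^\infty(T)}\lesssim h^{-3/2}\rho^{-1/2}e_T+kh/\rho,$$
and likewise on $T'$. Differentiating (6.6) in $z$ and summing, we find
$$\Sigma\lesssim E^2/\rho+h/(m\rho)^2.\tag{6.8}$$

**Proof of (6.1).** Take $m=\lfloor\min\{\rho^{1/2},r/(10h)\}\rfloor$. Then (6.5) and (6.8) give $h\lesssim E^2+h/\rho^2$. So $E^2\gtrsim h$ for large $\rho$, and (6.4) gives (6.1).

**Proof of (6.2).** Take $v=u_h$. By (6.7), Theorem 5.3 and (6.4),
$$m^2\Sigma\le C(\tilde\sigma)\,m^2\rho^{-2}\cdot\rho h^2k=\pi C(\tilde\sigma)\,(m/\rho)\,h .$$
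Choose $m=\lfloor\min\{\kappa\rho,r/(10h)\}\rfloor$, with $\kappa=\kappa(\tilde\sigma)$ so small that this term can be absorbed in (6.5). Then $E^2\ge c_*h$, with $c_*>0$ independent of $\tilde\sigma$. Now (6.4) gives (6.2).

**Proof of (6.3).** Keep the same $f$ and put $e=u-u_h$. By (5.8) and (4.1),
$$(f,e)=a_h(e,e)\ge E^2-2\sigma^{-1}\mathcal D(e)^2.$$
Since $|\nabla w|\lesssim1$, Lemma 4.1 gives
$$\mathcal D(e)^2\lesssim h+\rho^2\sum_{T\in\mathcal T^i}E_T(u_h)^2\lesssim\rho^2(E^2+h),$$
with constants independent of $\tilde\sigma$. For large $\tilde\sigma$ it follows that $(f,e)\ge c_*h/2$. Hence $\|e\|\gtrsim h/\|f\|\gtrsim mh^2\|f\|$ by (6.4). ∎

**Remark 6.3.** In Example 6.1 we may hold $mh$ fixed, and then $f$ does not depend on $h$ or $\rho$. For this single smooth $f$ and all $\rho\ge h^{-2}$, no function in $S_h$ has an energy error of smaller order than $h^{1/2}$.

## 7. A Contrast-Independent Space with the Same Unknowns

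Identity (6.6) shows the cause of the locking: any variation of the kink disturbs the polynomial on the side of the large coefficient. We avoid this by using a continuous kink coefficient.

The correction below is an enrichment minus its interpolant, as in the stable generalized FEM [1]. It is cut off by a ramp function as in [5], and its coefficients are tied to the nodal values, as in the condensed method of [4]. Our point is that a particular choice of these coefficients gives estimates uniform in $\rho$.

Let $V_h\subset H_0^1(\Omega)$ be the standard trilinear space. Let $\psi\in V_h$ equal $1$ on $\mathcal N^i$ and $0$ at the other nodes. For each vertex $A$ of an element in the support of $\psi$, let $A^*$ be the nearest point of $\Gamma$. Let $K_A$ be an element containing $A^*-4h\,n(A^*)$. Then $d<-\sqrt3h$ on $K_A$, so $K_A\subset\Omega^-$ has no vertex in $\mathcal N^i$. Also $K_A\subset B_T$ whenever $A\in\omega_T$.

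For $v\in V_h$, let $Z$ be the continuous trilinear function on the support of $\psi$ with
$$Z(A)=\frac{\alpha}{|K_A|}\int_{K_A}\nabla v\cdot n .$$
With $d_-=\min\{d,0\}$, define
$$\widehat v=v+\psi\,\big(Zd_--I_h(Zd_-)\big),\qquad \widehat S_h=\{\widehat v:v\in V_h\}\subset H_0^1(\Omega).$$
The map $v\mapsto\widehat v$ is linear and local, and it preserves nodal values. Thus $\widehat S_h$ has one Lagrange unknown per interior node. It equals $V_h$ when $\rho=1$.

**Theorem 7.1.** *Let $\widehat u_h\in\widehat S_h$ satisfy $a(\widehat u_h,v)=(f,v)$ for all $v\in\widehat S_h$. Then, uniformly in $\rho\ge1$,*
$$\|u-\widehat u_h\|_a\lesssim h\|f\|,\qquad \|u-\widehat u_h\|\lesssim h^2\|f\| .$$

*Proof.* Define $v\in V_h$ by $v=u$ at all nodes except the minus nodes in $\mathcal N^i$, where we set
$$v(A)=\bar u+U(A)/\rho+Z(A)d(A).$$
This is not circular, because $Z$ depends only on $v|_{K_A}=I_hu|_{K_A}$.

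Fix $T\in\mathcal T^i$. By (2.4), the function $g=\alpha\nabla(U/\rho+Y)\cdot n\in H^1(B_T)$ has mean $\gamma_T$ on $\Gamma\cap B_T$. For a node $A\in\omega_T$, the interpolation estimate shows that $Z(A)$ differs from the mean of $g$ on $K_A$ by $O(h^{-1/2}N_T)$. Poincaré's inequality and an inverse estimate then give
$$|Z-\gamma_T|+h|\nabla Z|\lesssim h^{-1/2}N_T\quad\text{on }\omega_T.\tag{7.1}$$

On $T$ we have $\psi=1$ and $v-I_h(Zd_-)=\bar u+I_hU/\rho$. Therefore
$$u-\widehat v=(U-I_hU)/\rho+(Y-Zd)1_{T^-}.$$
Lemma 2.1 and (7.1) give $E_T(u-\widehat v)\lesssim hN_T$.

On an uncut element $T'\subset\omega_T$ in $\Omega^-$,
$$u-\widehat v=(u-I_hu)+(I_hu-v)-\psi\big(Zd-I_h(Zd)\big).$$
The nodal values of $I_hu-v$ are $0$ or $Y(A)-Z(A)d(A)$. They are $O(h^{1/2}N_T)$ by Lemma 2.1 and (7.1). For the last term, write $Zd=\gamma_Td+(Z-\gamma_T)d$. By (2.6) and (7.1), $Zd-I_h(Zd)$ is pointwise $O(h^{1/2}N_T)$, and its gradient is $O(h^{-1/2}N_T)$. Hence $E_{T'}(u-\widehat v)\lesssim hN_T$.

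On every other element $\widehat v=I_hu$. Summing with (2.2) and (2.6), we obtain $\|u-\widehat v\|_a\lesssim h\|f\|$. Céa's lemma gives the first estimate.

Finally, let $e=u-\widehat u_h$, and let $\varphi$ solve the interface problem with right-hand side $e$. Applying the approximation result to $\varphi$ gives
$$\|e\|^2=\inf_{y\in\widehat S_h}a(e,\varphi-y)\lesssim h\|f\|\cdot h\|e\|.\qquad∎$$

## 8. Conclusions

The worst-case errors of the trilinear PPIFE scheme have the orders $\min\{\rho^{1/2}h,h^{1/2}\}$ in energy and, for the symmetric scheme, $\min\{\rho h^2,h\}$ in $L^2$. This answers the question left open in [7]. Another penalty could at best replace $\rho^{1/2}$ by $\rho^{1/4}$ in the energy bound, whereas a local change of the shape functions removes the contrast without adding unknowns.

The upper bounds hold for every resolved $C^2$ interface. The lower bounds are proved for interfaces with a flat piece, so they establish sharpness over this class of problems and not for each individual interface. As in [7], all integrals are assumed to be evaluated exactly.
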